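\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Dominant forest packings: rigidity beyond rigid partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krivelevich, Lew and Michaeli proved that a graph with a $d$-rigid partition is generically rigid in $\RR^d$. We prove a stronger criterion. Take $d$ edge-disjoint rooted forests with $dn-\binom{d+1}{2}$ edges in total in an $n$-vertex graph, and weight each forest by its own ultrametric. If they outweigh every other way of splitting their union into forests with the same roots, then the graph is $d$-rigid. Every rigid partition yields such a packing, and a relative form of the criterion also contains a later theorem of the same authors on reduced graphs.

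For each $d\ge3$ we construct graphs that satisfy the new criterion and to which neither earlier theorem applies. In particular, we disprove Lindemann's conjecture that $3$-rigid partitions characterize $3$-rigidity. In fact, graphs of arbitrarily large rigidity may have no $3$-rigid partition. As applications, we extend the coning theorem from stars to breadth-first search trees, and we show that almost all graphs satisfy the new criterion in linear dimension, which rigid partitions cannot reach.
\end{abstract}

\section{Introduction}

A \defn{framework} in $\RR^d$ consists of a finite simple graph $G=(V,E)$ and a map $\p:V\to\RR^d$. Its \defn{rigidity matrix} $\R(G,\p)$ has a column for each pair $(v,k)\in V\times[d]$. It has a row for each edge $uv$, representing the linear form
\[
 z\longmapsto\langle \p(u)-\p(v),\,z(u)-z(v)\rangle,\qquad z\in(\RR^d)^V .
\]
Let $r_d(G)$ be the maximum rank of this matrix. The maximum is attained whenever $\p$ is \defn{generic}, meaning that its coordinates are algebraically independent over $\mathbb Q$.

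If $G$ has $n\ge d$ vertices then $r_d(G)\le dn-\binom{d+1}{2}$, and $G$ is \defn{$d$-rigid} when equality holds. By Asimow and Roth~\cite{AR}, this happens exactly when every length-preserving continuous motion of a generic framework comes from isometries of $\RR^d$. The graph is \defn{$d$-independent} if $r_d(G)=|E|$, and \defn{minimally $d$-rigid} if it has both properties.

The $1$-rigid graphs are the connected ones, and the $2$-rigid graphs were described by Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Lam}. For $d=3$, a very recent preprint~\cite{Gra} proves Graver's maximality conjecture; we do not use it. In higher dimensions one relies on sufficient conditions, and a widely applied one is the rigid partition theorem of Krivelevich, Lew and Michaeli~\cite{KLM}. In this paper we strengthen that theorem, and we show that its converse fails in every dimension $d\ge3$.

\subsection{Dominant packings}

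Let $V_0,\dots,V_d$ be disjoint sets with union $V$, at most one of them empty. For $0\le i<j\le d$ let $E_{ij}=E_{ji}$ be pairwise disjoint sets of edges such that each $G_{ij}=(V_i\cup V_j,E_{ij})$ is a connected graph. Call the edges in these sets \defn{coloured}. These data form a \defn{$d$-rigid partition} if every $U\subseteq V_i$ with $|U|\ge2$ has a \defn{monochromatic cut}: a splitting into two non-empty sets such that all coloured edges between them lie in a single $E_{ij}$.

The main theorem of~\cite{KLM} states that a graph with a $d$-rigid partition is $d$-rigid. It extends results of Crapo~\cite{Cra}, of Lindemann~\cite{Lin}, and of Lew, Nevo, Peled and Raz~\cite{LNPR}.

We replace the single partition of the vertices by $d$ unrelated chains of nested partitions, encoded as ultrametrics. An \defn{ultrametric} on $V$ is a function $\rho:\binom V2\to\RR$ with $\rho(uw)\le\max\{\rho(uv),\rho(vw)\}$ for all distinct $u,v,w$. Negative values are allowed. For $R\subseteq V$, an \defn{$R$-forest} is an acyclic edge set $F$ such that each component of $(V,F)$ contains exactly one vertex of $R$.

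A \defn{$d$-packing} in $G$ is a sequence $\cF=(F_1,\dots,F_d)$ of pairwise disjoint acyclic edge sets. Its size is $|\cF|=\sum_k|F_k|$, and it is \defn{full} if $|\cF|=dn-\binom{d+1}{2}$. Given root sets $R_1,\dots,R_d$ such that $F_k$ is an $R_k$-forest, a \defn{rearrangement} of $\cF$ is a $d$-packing $\cF'$ with the same union in which each $F'_k$ is an $R_k$-forest. Given ultrametrics $\rho_1,\dots,\rho_d$, its \defn{weight} is
\[
 w(\cF')=\sum_{k=1}^d\ \sum_{e\in F'_k}\rho_k(e).
\]
We call $\cF$ \defn{dominant} if the roots and ultrametrics can be chosen so that $w(\cF)>w(\cF')$ for every rearrangement $\cF'\ne\cF$. The rearrangements are the common bases of two matroids. Hence, for given roots and rational weights, dominance can be checked in polynomial time.

\begin{theorem}\label{thm:main}
If $\cF$ is a dominant $d$-packing in $G$, then $r_d(G)\ge|\cF|$. In particular, a graph on at least $d$ vertices with a full dominant $d$-packing is $d$-rigid.
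\end{theorem}

The rigid partition theorem is a special case, by the next result.

\begin{theorem}\label{thm:contains}
A graph with a $d$-rigid partition has a full dominant $d$-packing.
\end{theorem}

The proof of Theorem~\ref{thm:main} combines two known ideas. The first is the expansion of a rigidity minor over decompositions into forests, as in White and Whiteley~\cite{WW,Whi88}. The second is to choose a placement at which one term outgrows the rest. This is the tropical method used by Draisma~\cite{Dra} for secant varieties, and by Bernstein~\cite{Ber} and Bernstein and Krone~\cite{BK} in rank and dimension two. It also underlies a conjecture of Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL} on bipartite rigidity.

Krivelevich, Lew and Michaeli recently extended their theorem in another direction~\cite{KLM2}. The \defn{reduced graph} of a partition $V_1,\dots,V_m$ has vertex set $[m]$, with $ij$ an edge when $G$ has an edge between $V_i$ and $V_j$. Call the partition \defn{$d$-reducing} if $m\ge d$, the reduced graph is $d$-rigid, and any two vertices of the same part $V_i$ lie in one component of $G[V_i,V_j]$ for at least $d$ indices $j\in[m]$. By~\cite[Theorem~1.6]{KLM2}, a graph with such a partition is $d$-rigid. This includes Whiteley's vertex splitting~\cite{Whi90}. The partition into singletons gives no information, and we call it trivial.

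We prove Theorem~\ref{thm:main} in a relative form, Theorem~\ref{thm:relative}, which contains this result as well. We do not claim to subsume the more technical variants in~\cite[Section~7]{KLM2}.

\subsection{The converse problem}

Crapo~\cite{Cra} showed that every $2$-rigid graph has a $2$-rigid partition. As reported in~\cite{KLM}, Lindemann conjectured the same for $d=3$~\cite[Conjecture~5.6]{Lin} and asked about general $d$. Counterexamples for certain large $d$ appear in~\cite[Section~2.7]{KLM}, where examples for small $d$, and especially for $d=3$, are requested. We give examples for all $d\ge3$, and they show that the new criterion improves strictly on both earlier ones.

\begin{theorem}\label{thm:strict}
For every $d\ge3$ there are infinitely many minimally $d$-rigid graphs that have a full dominant $d$-packing, but have no $d$-rigid partition and no non-trivial $d$-reducing partition.
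\end{theorem}

Even an approximate converse to the rigid partition theorem is false.

\begin{theorem}\label{thm:gap}
Let $k\ge d\ge3$ and $N=(d+1)(k-1)^d+1$. For every $n\ge N+\binom Nk$ there is a minimally $k$-rigid graph on $n$ vertices that has a full dominant $\ell$-packing for all $1\le\ell\le k$, and has no $\ell$-rigid partition for any $3\le\ell\le d$.
\end{theorem}

The case $k=d=3$ is a counterexample to Lindemann's conjecture on $5489$ vertices. For $d=3$ and large $n$, the theorem allows $k=(\frac12-o(1))\log n/\log\log n$, and a $k$-rigid graph is $k$-connected. It is shown in~\cite{KLM} that connectivity $C\log^2n$ forces a $3$-rigid partition. Thus some dependence on $n$ is unavoidable there, although Vill\'anyi~\cite{Vil} proved that connectivity $12$ forces $3$-rigidity.

\subsection{Applications to sparse and dense graphs}

Order the vertices of $G$, and join each vertex that has an earlier neighbour to its earliest neighbour. We call the resulting edge set a \defn{first-neighbour forest}. Breadth-first search forests are examples.

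\begin{theorem}[Search trees]\label{thm:search}
If $T$ is a first-neighbour forest of $G$, then $r_d(G)\ge|T|+r_{d-1}(G-T)$. In particular, if $d\ge2$, $T$ is a breadth-first spanning tree with root $v$, and $G-T-v$ is $(d-1)$-rigid, then $G$ is $d$-rigid.
\end{theorem}

When $T$ is a star, this is the forward direction of Whiteley's coning theorem~\cite{Whi83}. Removing such forests repeatedly produces dominant packings, and gives partial converses to Theorem~\ref{thm:main}.

\begin{corollary}[Sparse graphs]\label{cor:sparse}
Let $G=(V,E)$ be a graph and let $d\ge1$.
\begin{enumerate}
\item[(i)] If $G$ is $d$-degenerate, then $E$ is the union of a dominant $d$-packing.
\item[(ii)] If $G$ is a planar triangulation, then it has a full dominant $3$-packing.
\item[(iii)] If $G$ is $d$-independent, then $E$ is the union of a dominant $(2d-1)$-packing.
\item[(iv)] In all cases, $G$ has a dominant $d$-packing of size at least $(1-1/e)\,r_d(G)$.
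\end{enumerate}
\end{corollary}

Two obstructions to rigid partitions were noted in~\cite[Section~2.7]{KLM}. The complete graph minus a perfect matching has no $d$-rigid partition for $d>3n/4$. The random graph $G(n,1/2)$ has none for $d\ge Cn/\sqrt{\log n}$, with high probability. Dominant packings overcome both.

\begin{theorem}[Dense graphs]\label{thm:dense}
Let $G$ be a graph on $n\ge4$ vertices.
\begin{enumerate}
\item[(i)] If $G$ is $K_n$ minus a perfect matching, then it has a full dominant $d$-packing for $d=n-1-\lfloor\sqrt n+1/2\rfloor$.
\item[(ii)] If any two vertices of $G$ have at least $\alpha n$ common neighbours, where $\alpha>0$, then $G$ has a full dominant $d$-packing for all $1\le d\le\alpha^2n/100$.
\end{enumerate}
\end{theorem}

The dimension in (i) is the largest one permitted by the number of edges. By (ii) with $\alpha=1/5$, almost all graphs have a full dominant $\lfloor n/2500\rfloor$-packing, which is optimal up to the constant.

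The point of Corollary~\ref{cor:sparse} and Theorem~\ref{thm:dense} is the existence of the packings. The rigidity statements they imply were already available. Those for degenerate and planar graphs are classical. The one in Theorem~\ref{thm:dense}(i) follows from vertex splitting and coning; see also~\cite{HMN}. Stronger bounds for random graphs and for large codegree appear in~\cite{JLV,KLM2}.

By Crapo's theorem and Theorem~\ref{thm:contains}, full dominant packings characterize $d$-rigidity for $d\le2$. We have not been able to decide whether they do so in higher dimensions.

\begin{question}
Does every $3$-rigid graph have a full dominant $3$-packing? Is there a function $f$ such that every $f(d)$-connected graph has a full dominant $d$-packing?
\end{question}

\paragraph{Notation and terminology}
We write $[m]=\{1,\dots,m\}$ and set $r_0(G)=0$. For disjoint sets $A,B$, the graph $G[A,B]$ has vertex set $A\cup B$ and consists of the edges of $G$ between $A$ and $B$, while $G[A,A]=G[A]$. For an edge set $T$, the graph $G-T$ keeps all vertices of $G$. A graph is $d$-degenerate if its vertices can be ordered so that each has at most $d$ earlier neighbours. In a multigraph, two parallel edges form a cycle.

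\paragraph{Paper organization}
Section~\ref{sec:rigidity} proves Theorem~\ref{thm:main} and its relative form, and derives the two earlier criteria. Section~\ref{sec:conditions} treats first-neighbour forests and the applications. Section~\ref{sec:limits} proves Theorems~\ref{thm:strict} and~\ref{thm:gap}.

\section{Rigidity via dominant packings}\label{sec:rigidity}

\subsection{Ultrametrics and forest expansions}

We need two standard facts, whose proofs we include.

\begin{lemma}\label{lem:realize}
For every ultrametric $\rho$ on a finite set $U$ there are maps $\xi_t:U\to\RR$, $t>1$, such that for all distinct $u,v$ the ratio $(\xi_t(u)-\xi_t(v))/t^{\rho(uv)}$ has a non-zero finite limit as $t\to\infty$.
\end{lemma}

\begin{proof}
For each value $\lambda$ of $\rho$, the relation ``$u=v$ or $\rho(uv)<\lambda$'' is an equivalence relation. Let $c_\lambda:U\to\mathbb Z$ label its classes by distinct integers, and put $\xi_t(v)=\sum_\lambda c_\lambda(v)t^\lambda$. In $\xi_t(u)-\xi_t(v)$ the terms with $\lambda>\rho(uv)$ cancel, and the term with $\lambda=\rho(uv)$ does not.
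\end{proof}

\begin{lemma}\label{lem:expand}
Let $(U,A)$ be a loopless multigraph. Give each edge $e$ an orientation $(u,v)$ and a vector $y_e\in\RR^d$, and let $M$ be the matrix with rows $z\mapsto\langle y_e,z(u)-z(v)\rangle$. Let $R_1,\dots,R_d\subseteq U$ satisfy $\sum_k|U\sm R_k|=|A|$. Then the minor of $M$ on the columns $(v,k)$ with $v\notin R_k$ equals
\begin{equation}\label{eq:expand}
 \sum_{(F_1,\dots,F_d)}\pm\prod_{k=1}^d\ \prod_{e\in F_k}(y_e)_k .
\end{equation}
The sum ranges over the partitions of $A$ in which each $F_k$ is an $R_k$-forest, and the signs do not depend on the vectors $y_e$.
\end{lemma}

\begin{proof}
Use the Laplace expansion along the $d$ blocks of columns. The factor coming from block $k$ and a row set $F$ of size $|U\sm R_k|$ is $\prod_{e\in F}(y_e)_k$ times the minor of the oriented incidence matrix on the rows $F$ and the columns $U\sm R_k$.

If some component of $(U,F)$ avoids $R_k$, its columns sum to zero and that minor vanishes. Otherwise $(U,F)$ has at most $|R_k|$ components and exactly $|U|-|R_k|$ edges, so $F$ is an $R_k$-forest. Match each non-root vertex with the edge to its parent, and list parents before children. The matrix is then triangular with diagonal entries $\pm1$.
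\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $V_1,\dots,V_m$ be a partition of $V$. The \defn{link} $L_i$ is the multigraph on $V_i$ with two kinds of edges. Its \defn{ordinary} edges are those of $G[V_i]$. In addition, for every $j\ne i$ and every two vertices $u,v\in V_i$ in the same component of $G[V_i,V_j]$, it has an edge $uv$ of \defn{type} $j$.

Dominant packings in $L_i$ are defined as before, with one addition. In the $k$-th forest an ordinary edge $e$ weighs $\rho_k(e)$, and an edge of type $j$ weighs $a_k(j)$. The real numbers $a_k(j)$ may be chosen freely, and all choices are made separately for each link.

\begin{theorem}\label{thm:relative}
Let $V_1,\dots,V_m$ be a partition of $V$ with reduced graph $G'$, and let $\cF_i$ be a dominant $d$-packing in $L_i$ for each $i\in[m]$. Then
\[
 r_d(G)\ge r_d(G')+\sum_{i=1}^m|\cF_i| .
\]
\end{theorem}

Theorem~\ref{thm:main} is the case $m=1$. The proof collapses each part towards a point, as in~\cite{Tay,KLM,KLM2}.

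\begin{proof}
For $x_1,\dots,x_m\in\RR^d$ and $\q:V\to\RR^d$, let $M_i$ be the matrix of Lemma~\ref{lem:expand} for the edges of $\cF_i$. Here we take $y_e=\q(u)-\q(v)$ for an ordinary edge $e=uv$, and $y_e=x_j-x_i$ for an edge of type $j$. The roots of $\cF_i$ determine a minor of $M_i$ of order $|\cF_i|$. It is an integer polynomial in the coordinates of the $x_j$ and of $\q$.

This polynomial is not zero. Indeed, set $x_i=0$ and $(x_j)_k=t^{a_k(j)}$ for $j\ne i$. On $V_i$, let the $k$-th coordinate of $\q$ be the map $\xi_t$ that Lemma~\ref{lem:realize} provides for $\rho_k$. The term of~\eqref{eq:expand} indexed by a rearrangement $\cF'$ is then $(c+o(1))t^{w(\cF')}$, where $c\ne0$ depends on $\cF'$. By dominance, the term of $\cF_i$ outgrows all others as $t\to\infty$.

Now fix $x_1,\dots,x_m$ and $\q$ with algebraically independent coordinates. Then $M_i$ has rank $|\cF_i|$ for every $i$. Place $v\in V_i$ at $x_i+\varepsilon\q(v)$, and divide by $\varepsilon$ the rows of the rigidity matrix that correspond to edges inside a part. As $\varepsilon\to0$, the matrix converges to a matrix whose kernel $Z$ is defined by
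\begin{align}
 \langle \q(u)-\q(v),\,z(u)-z(v)\rangle&=0 &&\text{for $uv\in E$ inside a part},\notag\\
 \langle x_i-x_j,\,z(u)-z(v)\rangle&=0 &&\text{for $uv\in E$ with $u\in V_i$, $v\in V_j$, $i\ne j$}.\label{eq:cross}
\end{align}
Rank cannot increase in the limit, so $r_d(G)\ge dn-\dim Z$.

Summing~\eqref{eq:cross} along paths in $G[V_i,V_j]$ shows that $z|_{V_i}\in\ker M_i$ for all $z\in Z$. The space $\ker M_i$ contains the $d$-dimensional space $C_i$ of constant maps. Restriction therefore gives a linear map
\[
 Z\longrightarrow\bigoplus_{i=1}^m(\ker M_i)/C_i ,
\]
whose target has dimension $\sum_i(d|V_i|-d-|\cF_i|)$. Its kernel consists of the maps that are constant on each part and satisfy~\eqref{eq:cross}. These form the kernel of the rigidity matrix of $G'$ at $(x_1,\dots,x_m)$, of dimension $dm-r_d(G')$. Adding the two dimensions gives $\dim Z\le dn-r_d(G')-\sum_i|\cF_i|$.
\end{proof}

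\subsection{Special dominant packings}\label{sec:special}

Fix a $d$-rigid partition. Split each $V_i$ along a monochromatic cut, split both halves again, and continue until only singletons remain. Give each of these cuts a \defn{label} $j\ne i$ such that all coloured edges across it lie in $E_{ij}$; if there are no such edges, any label will do. The first cut of $V_i$ has depth $1$, the cuts of its halves have depth $2$, and so on.

Two distinct vertices $u,v\in V_i$ lie on opposite sides of exactly one of these cuts. Let $h(uv)$ be its depth and $\chi(uv)$ its label. By construction,
\begin{equation}\label{eq:label}
 \text{a coloured edge $uv$ inside $V_i$ belongs to $E_{ij}$ for $j=\chi(uv)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:contains}]
Relabel the parts so that $V_1,\dots,V_d$ are non-empty, and choose a spanning tree $T_{ij}=T_{ji}$ of each $G_{ij}$. Together these trees have
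\[
 \sum_{i<j}\bigl(|V_i|+|V_j|-1\bigr)=dn-\binom{d+1}{2}
\]
edges. For $i\ne j$ put $\kappa(i,j)=j$ if $j\ge1$, and $\kappa(i,0)=i$. For fixed $i$, the map $j\mapsto\kappa(i,j)$ is a bijection from $\{0,\dots,d\}\sm\{i\}$ onto $[d]$.

\emph{The weights.} For $k\in[d]$ define
\[
 \rho_k(uv)=\begin{cases}
 0 & \text{if exactly one of $u,v$ lies in $V_k$},\\
 -1 & \text{if $u,v$ lie in different parts, neither of them $V_k$},\\
 -2h(uv) & \text{if $u,v\in V_i$ and $\kappa(i,\chi(uv))=k$},\\
 -2h(uv)-1 & \text{if $u,v\in V_i$ and $\kappa(i,\chi(uv))\ne k$}.
 \end{cases}
\]
Consider the rooted tree with leaf set $V$ that first separates $V_k$ from the rest, then separates the other parts, and then follows the cuts. The value $\rho_k(uv)$ depends only on the last common ancestor of $u$ and $v$, and it decreases away from the root. Hence $\rho_k$ is an ultrametric.

Say that $k$ is \emph{best} for an edge $e$ if $\rho_k(e)=\max_\ell\rho_\ell(e)$. By~\eqref{eq:label}, each $e\in T_{ij}$ has the following properties.
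\begin{enumerate}
\item[(a)] If $e$ has an endpoint in $V_i$, then $\kappa(i,j)$ is best for $e$.
\item[(b)] Every best index for $e$ lies in $\{i,j\}\sm\{0\}$.
\end{enumerate}

\emph{The packing.} Pick $v_i\in V_i$ for $i\in[d]$, and let $R_k=\{v_1,\dots,v_k\}$. Orient $T_{0k}$ towards $v_k$, and for $1\le i<j$ orient $T_{ij}$ towards $v_i$. Put an edge of $T_{ij}$ whose tail lies in $V_i$ into $F_{\kappa(i,j)}$.

Every vertex outside $R_k$ then has exactly one outgoing edge in $F_k$, and the vertices of $R_k$ have none. Starting in $V_0\cup V_k$, these edges follow $T_{0k}$ to $v_k$. Starting in another part $V_i$, they follow $T_{ik}$ until they enter $V_k$ or stop at a root. So $F_k$ is an $R_k$-forest, and $\cF=(F_1,\dots,F_d)$ is a full packing. By (a), every edge receives a best index.

\emph{Dominance.} Let $\cF'$ be a rearrangement with $w(\cF')\ge w(\cF)$. Then every edge receives a best index in $\cF'$ as well. By (b), $T_{0k}\subseteq F'_k$ for all $k$. Also by (b), for distinct $i,k\in[d]$ every edge of $F'_k$ that meets $V_i$ lies in $T_{ik}$.

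Orient each $F'_k$ towards $R_k$, and fix $1\le i<j$. Each vertex of $V_i\sm\{v_i\}$ has an outgoing edge in $F'_j$, and each vertex of $V_j$ has one in $F'_i$. All these edges lie in $T_{ij}$, and they are distinct. In a rooted tree there is only one way to assign distinct incident edges to all non-root vertices: each takes the edge to its parent. So $\cF'$ and $\cF$ agree on $T_{ij}$, and therefore $\cF'=\cF$.
\end{proof}

The next proposition, together with Theorem~\ref{thm:relative}, recovers~\cite[Theorem~1.6]{KLM2}.

\begin{proposition}
For a $d$-reducing partition, each link $L_i$ has a dominant $d$-packing of size $d(|V_i|-1)$.
\end{proposition}

\begin{proof}
Regard ordinary edges as having type $0$, so that parallel edges of $L_i$ have distinct types. Call a pair in $V_i$ \emph{thick} if it is joined by at least $d$ edges of $L_i$. By hypothesis, every pair is joined by at least $d-1$ edges of non-zero type, so every edge of $G[V_i]$ is thick. A pair that is not thick must be connected in $G[V_i]$. Hence the thick pairs form a connected graph on $V_i$.

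Take a spanning tree of this graph, and a bundle of $d$ parallel edges over each of its edges. Use one root for each forest, and put $\rho_k\equiv0$ and $a_k(j)=jk$. In any partition of the chosen edges into $d$ spanning trees, each tree receives one edge from each bundle. By the rearrangement inequality, the unique heaviest partition distributes every bundle in increasing order of type.
\end{proof}

\section{Conditions for dominant packings}\label{sec:conditions}

\subsection{First-neighbour forests}

Given an ordering $v_1,\dots,v_n$ of $V$, let $R$ be the set of vertices with no earlier neighbour. The first-neighbour forest $T$ is an $R$-forest. The function $\rho(v_iv_j)=-\min\{i,j\}$ is an ultrametric.

\begin{lemma}\label{lem:first}
Every $R$-forest $T'\ne T$ in $G$ satisfies $\sum_{e\in T'}\rho(e)\le\sum_{e\in T}\rho(e)-1$.
\end{lemma}

\begin{proof}
Let $v_i\notin R$ have parent $v_f$ in $T$ and parent $v_g$ in $T'$. Then $f<i$ and $f\le g$. Hence $\rho(v_iv_g)\le-f=\rho(v_iv_f)$, with equality only if $g=f$. Sum over all $v_i\notin R$.
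\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Choose a generic $\p':V\to\RR^{d-1}$. Take a non-zero minor of $\R(G-T,\p')$ of order $r_{d-1}(G-T)$, and let $A$ be its row set. Extend $\p'$ by the coordinate $\xi_t$ that Lemma~\ref{lem:realize} provides for $\rho$. Enlarge the minor by the rows $T$ and the columns $(v,d)$ with $v\notin R$.

Expand along the new columns, as in Lemma~\ref{lem:expand}. The result is
\[
 \sum_{T'}\gamma_{T'}\prod_{uv\in T'}\bigl(\xi_t(u)-\xi_t(v)\bigr),
\]
summed over the $R$-forests $T'\subseteq T\cup A$. The coefficients $\gamma_{T'}$ do not depend on $t$, and $\gamma_T\ne0$. By Lemma~\ref{lem:first}, the sum is non-zero for large $t$, which proves the inequality.

For the last assertion, note that $v$ is isolated in $G-T$, and that
\[
 (n-1)+(d-1)(n-1)-\binom d2=dn-\binom{d+1}2 .\qedhere
\]
\end{proof}

\begin{proposition}[Peeling]\label{prop:peel}
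For $k\in[d]$, let $T_k$ be a first-neighbour forest of $G-T_1-\dots-T_{k-1}$, each with respect to its own ordering. Then $(T_1,\dots,T_d)$ is dominant.
\end{proposition}

\begin{proof}
Use the roots and the ultrametric of the $k$-th ordering, with the ultrametric multiplied by $K^{d-k}$, where $K>dn^2$. Suppose a rearrangement first differs from $(T_1,\dots,T_d)$ in its $k$-th forest. That forest lies in $G-T_1-\dots-T_{k-1}$, so it loses at least $K^{d-k}$ by Lemma~\ref{lem:first}. Before scaling, the weight of any forest lies in $[-n^2,0]$. So the later forests gain at most $dn^2K^{d-k-1}<K^{d-k}$ in total.
\end{proof}

\subsection{Sparse graphs}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
(i) Peel $d$ times with an ordering that witnesses degeneracy. Each round removes one backward edge from every vertex that still has one, so no edge remains.

(ii) We use the canonical ordering $v_1,\dots,v_n$ of de Fraysseix, Pach and Pollack~\cite{FPP}. In it, for $i\ge4$, the vertex $v_i$ lies in the outer face of $G[\{v_1,\dots,v_{i-1}\}]$, and its earlier neighbours form a path on the boundary of that face. Adding $v_i$ removes the inner vertices of this path from the outer boundary, so they have no neighbour later than $v_i$.

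Let $T$ be the first-neighbour forest for the reversed ordering. It contains the edges from $v_i$ to those inner vertices. Hence $G-T$ is $2$-degenerate, and two more rounds cover all $3n-6$ edges.

(iii) By Lemma~\ref{lem:expand}, applied to a non-zero minor of order $|E|$, a $d$-independent graph is a union of $d$ forests. It is therefore $(2d-1)$-degenerate, and (i) applies.

(iv) This is the usual greedy covering argument. As in (iii), some $d$ forests of $G$ cover $r=r_d(G)$ edges. Peel breadth-first forests that span every component, and let $s_t$ be the number of edges removed in the first $t$ rounds. After these rounds, some forest with at least $(r-s_t)/d$ edges remains, and the next breadth-first forest is at least as large. Hence $r-s_d\le(1-1/d)^dr\le r/e$.
\end{proof}

\subsection{Dense graphs}

If a first-neighbour forest is a spanning tree, then it contains all edges at its root. The root is isolated after peeling, and we may discard it. If $d$ successive rounds of this kind are possible, the trees have $n-1,\dots,n-d$ edges. By Proposition~\ref{prop:peel} they form a full dominant $d$-packing.

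\begin{proof}[Proof of Theorem~\ref{thm:dense}]
(i) The number $h=1+\lfloor\sqrt n+1/2\rfloor$ is the least positive integer with $\binom h2\ge n/2$. So we can colour the vertices with $h$ colours such that each non-edge joins two different colours, and no two non-edges join the same pair of colours.

While more than $h$ vertices remain, choose two vertices $v,w$ of the same colour. They are adjacent, and every non-neighbour of $v$ is adjacent to $w$. For an ordering that begins with $v,w$, the first-neighbour forest is thus a spanning tree. It consists of the edges at $v$, and the edges $wu$ for non-neighbours $u$ of $v$. Deleting this tree and $v$ replaces each non-edge $vu$ by the non-edge $wu$, so the colouring keeps its properties. Hence $n-h$ rounds are possible.

(ii) Let $G_t$ be the graph left after $t$ rounds. We show by induction that
\begin{equation}\label{eq:mindeg}
 \text{every vertex of $G_t$ has degree at least $\alpha n/2-t$,}
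\end{equation}
and that a further round is possible if $t<d$. The bound~\eqref{eq:mindeg} is clear for $t=0$.

Suppose it holds for some $t<d$. Call a vertex of $G_t$ \emph{fresh} if it has lost at most $\alpha n/8$ edges, and \emph{worn} otherwise. Fewer than $dn$ edges have been deleted, so there are fewer than $16d/\alpha\le0.16\,\alpha n$ worn vertices. By~\eqref{eq:mindeg}, every vertex has a fresh neighbour. Any two fresh vertices have at least $3\alpha n/4$ common neighbours in $G_t$, of which more than $\alpha n/2$ are fresh.

Choose a fresh vertex $v$. List $v$ first, then its fresh neighbours, then the other fresh vertices, and finally the worn ones. Every vertex other than $v$ has an earlier neighbour, so the first-neighbour forest is a spanning tree $T$.

The earliest neighbour of every vertex is fresh. Hence worn vertices are leaves of $T$, and each loses one edge. Now let $u\ne v$ be fresh, and let $w$ be a fresh common neighbour of $u$ and $v$. The parent of $w$ is $v$, so $uw\in T$ only if $w$ is the parent of $u$. Thus $u$ keeps more than $\alpha n/2-1$ edges. This proves~\eqref{eq:mindeg} for $t+1$.
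\end{proof}

\section{Limitations of rigid partitions}\label{sec:limits}

\subsection{A Ramsey-type obstruction}

Our examples attach a new vertex to each small subset of a large base set. This device was used by K\"uhn and Osthus~\cite{KO} for partitions of highly connected graphs, and by Fekete and Jord\'an~\cite{FJ} for placements on few points. Here it has to defeat the whole hierarchy of monochromatic cuts.

\begin{lemma}\label{lem:ramsey}
Let $d\ge3$ and $s\ge2$. Let $G$ be a graph and $B\subseteq V$ a set with $|B|>(d+1)(s-1)^d$. Suppose that every $s$-element subset of $B$ contains all the neighbours of some vertex outside $B$. Then $G$ has no $d$-rigid partition.
\end{lemma}

\begin{proof}
Suppose it has one, and define the cuts, $h$ and $\chi$ as in Section~\ref{sec:special}. Some part $V_i$ contains more than $(s-1)^d$ vertices of $B$. Call a subset of $V_i$ \emph{$j$-homogeneous} if $\chi=j$ on all its pairs.

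Let $U$ be a set that arises while splitting $V_i$ and meets $B$. Let $m_j(U)$ be the largest size of a $j$-homogeneous subset of $U\cap B$. We claim that
\begin{equation}\label{eq:product}
 |U\cap B|\le\prod_{j\ne i}m_j(U).
\end{equation}
This is the familiar product bound for cographs, and it is clear for singletons. Suppose $U$ is split into $U'$ and $U''$ by a cut with label $j$. If one side avoids $B$, we apply induction to the other. Otherwise $m_j(U)\ge m_j(U')+m_j(U'')$, and $m_\ell(U)\ge\max\{m_\ell(U'),m_\ell(U'')\}$ for $\ell\ne j$. So the product for $U$ is at least the sum of the products for $U'$ and $U''$, and~\eqref{eq:product} follows.

The product in~\eqref{eq:product} has $d$ factors. Taking $U=V_i$, we obtain an index $j$ and a $j$-homogeneous set $S\subseteq V_i\cap B$ of size $s$. Let $v\notin B$ have all its neighbours in $S$.

Suppose first that $v\in V_\ell$ with $\ell\ne i$. Then every coloured edge at $v$ lies in $E_{i\ell}$. Since $d\ge3$ and at most one part is empty, there is a non-empty part $V_c$ with $c\notin\{i,\ell\}$. The vertex $v$ is isolated in $G_{\ell c}$, which has at least two vertices. This contradicts connectivity.

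So $v\in V_i$. Choose $u_0\in S$ that maximizes $h(vu_0)$, and let $u\in S$. If $h(vu)=h(vu_0)$, then the same cut separates $v$ from both vertices, so $\chi(vu)=\chi(vu_0)$. If $h(vu)<h(vu_0)$, then the cut that separates $v$ from $u$ also separates $u_0$ from $u$, so $\chi(vu)=j$.

By~\eqref{eq:label}, the coloured edges at $v$ therefore lie in at most two of the sets $E_{ic}$. But $|V_i|\ge2$, so $v$ must have an edge in each of the $d\ge3$ connected graphs $G_{ic}$ with $c\ne i$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:gap} and~\ref{thm:strict}}

Let $B=[N]$, and join distinct $a,b\in B$ when $|a-b|\le k$. Given a list of $k$-element subsets $S$ of $B$, add for each one a new vertex $v_S$ with neighbourhood $S$. Call the resulting graph $H$, and let $n$ be its number of vertices.

List $B$ first, in increasing order, and then the new vertices. The $i$-th vertex has exactly $\min\{i-1,k\}$ earlier neighbours. Peeling with this ordering gives forests with $n-1,\dots,n-k$ edges, and these cover $H$. By Proposition~\ref{prop:peel}, $H$ has a full dominant $\ell$-packing for every $1\le\ell\le k$. By Theorem~\ref{thm:main}, it is minimally $k$-rigid.

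\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let the list contain every $k$-element subset of $B$, with repetitions as needed to reach $n$ vertices. For $3\le\ell\le d$ we have $N>(\ell+1)(k-1)^\ell$. So Lemma~\ref{lem:ramsey} applies in dimension $\ell$ with $s=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Take $k=d$ and any $N>(d+1)(2d+1)^d$. Call a $d$-element set $S\subseteq B$ \emph{wide} if $\max S-\min S>2d$, and let the list contain each wide set once. Every subset of $B$ of size $2d+2$ contains a wide set. By Lemma~\ref{lem:ramsey}, $H$ has no $d$-rigid partition.

Now let $V_1,\dots,V_m$ be a $d$-reducing partition of $H$. For a wide set $S$, let $J(S)$ be the set of indices of the parts that meet $S$. If $v_S\in V_i$, then $v_S$ is isolated in $H[V_i,V_j]$ for every $j\notin J(S)$. Hence $|J(S)|=d$ whenever $|V_i|\ge2$. If instead $V_i=\{v_S\}$, then $|J(S)|$ is a degree in the reduced graph. That graph is $d$-rigid, so $|J(S)|\ge\min\{d,m-1\}$.

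If $m=d$, some part contains at least $2d+2$ vertices of $B$, and hence a wide set $S$. Then $|J(S)|=1<d-1$, which is impossible. So $m>d$, and $|J(S)|=d$ for every wide set $S$. Since $d\ge3$ and $N\ge4d+3$, any two vertices of $B$ belong to a common wide set. It follows that the vertices of $B$ lie in distinct parts.

Suppose that $|V_i|\ge2$ for some $i$. Then $V_i$ contains some $v_S$. If it contained another new vertex $v_{S'}$, we would have $|J(S)\cap J(S')|\ge d$, and so $S=S'$. Thus $V_i=\{v_S,b\}$ for some $b\in B$, and $v_S$ is connected to $b$ in $H[V_i,V_j]$ for every $j\in J(S)$.

Let $a\in S\sm\{b\}$ lie in $V_j$, so that $j\ne i$. The vertex $a$ is the only neighbour of $v_S$ in $V_j$. The only possible path from $v_S$ to $b$ in $H[V_i,V_j]$ is therefore $v_S\,a\,b$, which gives $|a-b|\le d$. This holds for all $a\in S\sm\{b\}$, so $S$ is not wide, a contradiction. Hence the partition is trivial.
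\end{proof}

\end{document}
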